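\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A short proof of the Rudelson--Vershynin bound]{A short proof of the Rudelson--Vershynin bound for rectangular random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudelson and Vershynin showed that an $N\times n$ matrix with i.i.d.\ centered subgaussian entries of unit variance has smallest singular value below $\e(\sqrt N-\sqrt{n-1})$ with probability at most $(C\e)^{N-n+1}+e^{-cN}$. We give a short, self-contained proof. Its main step is a single union bound over integer vectors, applied to the shortest one that the matrix nearly annihilates.
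\end{abstract}

\maketitle

\section{Introduction}

\subsection{The smallest singular value}
Let $\xi$ be a real random variable with mean zero and variance one. We assume that it is \emph{subgaussian}: for some $B$,
\[
 \P(|\xi|>t)\le 2e^{-t^2/B^2}\qquad (t>0).
\]
Let $A$ be an $N\times n$ matrix, $N\ge n$, filled with independent copies of $\xi$. Its smallest singular value $s_n(A)$ is the minimum of the Euclidean length $|Ax|$ over unit vectors $x$. By the theorem of Bai and Yin \cite{BY}, $s_n(A)$ is asymptotic to $\sqrt N-\sqrt n$ when $n/N$ tends to a limit in $(0,1)$. We are concerned with lower bounds of this order in fixed dimensions.

\subsection{Tall matrices and square matrices}
The bound $s_n(A)\ge c\sqrt N$ holds with exponentially small failure probability when $n/N$ stays away from $1$. This goes back to \cite{BDGJN} for very tall sign matrices and to \cite{LPRT} in general. For square matrices the right order is $n^{-1/2}$. Edelman \cite{E} proved this for Gaussian entries, and Rudelson and Vershynin \cite{RV08} obtained the lower bound for all subgaussian entries.

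\subsection{Matrices of arbitrary shape}
The following theorem covers both cases and everything between them.

\begin{theorem}[Rudelson--Vershynin \cite{RV09}]\label{main}
For all $N\ge n\ge1$ and $\e>0$,
\begin{equation}\label{eq:main}
 \P\Big(s_n(A)\le \e\big(\sqrt N-\sqrt{n-1}\big)\Big)\le (C\e)^{N-n+1}+e^{-cN},
\end{equation}
where $C,c>0$ depend only on $B$. For $N\ge N_0(B)$, the numbers $C$ and $1/c$ can be bounded by a polynomial in $B$, and so can $N_0$.
\end{theorem}

\begin{remark}
It follows that the constants are polynomial for every $N$ if $e^{-cN}$ is replaced by $2e^{-cN}$. The polynomial dependence stated in \cite{RV09} has to be read in one of these two ways. Indeed, let $N=n\ge2$, and let $\xi$ equal $\pm\sqrt n$ with probability $1/(2n)$ each and $0$ otherwise. We may take $B=\sqrt n$. Each row vanishes with probability at least $1/4$, so \eqref{eq:main} forces $e^{-cn}\ge 1-(3/4)^n$.
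\end{remark}

The proof in \cite{RV09} treats compressible and incompressible vectors separately. It proves a multidimensional Littlewood--Offord inequality through recurrence sets, and builds nets for the level sets of the least common denominator. It then controls a block of columns by further nets, decoupling, and a dyadic decomposition of the norm of the block. Tall matrices are handled by \cite{LPRT}.

Livshyts \cite{L} and Dabagia and Fernandez \cite{DF} weakened the assumptions on the entries, keeping this outline and adding finer nets. Jain \cite{J} gave a simple argument for square sign matrices, which loses a power of $n$ and does not reach exponentially small probabilities.

\subsection{Integer vectors and Gaussian averages}
Our proof keeps the strategy of \cite{RV08,RV09}: show that random kernels avoid the integer lattice, then reduce to a distance problem by averaging over sets of columns. Two arguments make it short.

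The first concerns a shortest integer vector $p$ that a random matrix nearly annihilates. A multiple $\lambda p$ with $|\lambda|\le1/3$ cannot lie close to the lattice, since rounding it would give a shorter example. But this is exactly the condition under which the product of $p$ with a random row has small concentration. A union bound over $p$ therefore succeeds (Section~\ref{s:structure}). This one estimate gives both the arithmetic structure of kernels and the spread of the least singular vector. No decomposition of the sphere and no level sets are needed.

The second treats a block of columns made of two halves. By symmetry we may assume that the first half has the smaller weight, which is a product over its columns. After conditioning on the second half, a Gaussian integral and Hadamard's inequality give the uniform distance bound with the sharp exponent (Section~\ref{s:uniform}). This replaces the nets, the decoupling inequality and the dyadic decomposition. The only net left in the proof is the one in the textbook bound on the operator norm.

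Several ingredients are borrowed. Definition~\ref{separated} restates the least common denominator of \cite{RV09}. Section~\ref{s:reduction} follows Section~6 of that paper, and its decoupling argument also cuts a block in two. Passing to integer vectors is an idea of Tao and Vu \cite{TV}. Our rounding lemma is a version of Jain's \cite[Proposition~4.3]{J}; he then excludes the integer vectors by a counting theorem from inverse Littlewood--Offord theory. Section~\ref{s:sbp} uses the Fourier method of Esseen \cite{Ess} and Hal\'asz \cite{H}, in a Diophantine form close to \cite{FS} and to the treatment of random signs in \cite{R}. Products of column weights also appear in the nets of \cite{L}. We have not seen the shortest vector argument or the argument of Section~\ref{s:uniform} used for this problem before.

\section{Notation and preliminaries}

A \emph{random} matrix or vector always has independent entries distributed as $\xi$. We write $|x|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $P_E$ for the orthogonal projection onto $E$. The letters $C,c$ denote positive constants that may change from line to line. Until the last step of the proof, $C$ and $1/c$ are bounded by polynomials in $B$. Put
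\[
 \mu=\max(3,\E\xi^4),\qquad \tau=\frac1{16\mu},\qquad a=\sqrt\tau,
\]
and note that $\mu$ is at most an absolute constant times $B^4$.

\begin{lemma}[Basic estimates]\label{basic}
Let $r,k\le N$.
\begin{enumerate}
\item[(a)] There is $1\le K\le C$ such that an $r\times k$ random matrix $M$ satisfies $\P(\|M\|>K\sqrt N)\le e^{-N}$.
\item[(b)] If $X$ is a random vector and $|v|=1$, then $\E e^{-\pr Xv^2/2}\le1-8\tau$.
\item[(c)] For $u>0$, at most $e^{\tau N}(1+2u/a)^N$ points $p\in\Z^k$ have $|p|\le u\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is standard \cite[Theorem~4.4.5]{V}. The norm is at most twice the maximum of $\pr{Mx}{y}$ over two $\frac14$-nets with at most $9^N$ points each, and $\P(\pr{Mx}{y}>s)\le2e^{-cs^2}$ for fixed unit vectors $x,y$.

For (b), the variable $Z=\pr Xv$ has $\E Z^2=1$ and $\E Z^4=3+(\E\xi^4-3)\sum v_j^4\le\mu$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we get $\E e^{-Z^2/2}\le\E e^{-Z^2/\mu}\le1-1/(2\mu)$.

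The number in (c) is at most
\[
 \sum_{p\in\Z^k}e^{\tau N-\tau|p|^2/u^2}\le e^{\tau N}\big(1+u\sqrt{\pi/\tau}\big)^k. \qedhere
\]
\end{proof}

We fix the remaining constants now:
\[
 L=3\sqrt\mu,\qquad \gamma=\frac a{4K},\qquad \kappa=\frac\gamma{6L},\qquad
 \eta=\kappa a\tau,\qquad \nu=\frac{\kappa^2\eta^2}2 .
\]
Let $d=N-n+1$. In Sections~\ref{s:sbp}--\ref{s:uniform} we assume that
\begin{equation}\label{range}
 N\ge N_0,\qquad d\le c_0N,
\end{equation}
where $N_0$ and $1/c_0$ are sufficiently large polynomials in $B$. No constant in those sections depends on $N_0$ or $c_0$. Finally, set
\[
 \alpha=\eta\sqrt N,\qquad \ell(\theta)=\min(|\theta|,\alpha),\qquad
 t_0=e^{-\nu N/d},\qquad R=\sqrt N/t_0 .
\]

\section{Small ball probability and separated subspaces}\label{s:sbp}

The projection of a random vector onto a subspace obeys a Gaussian-type small ball bound, provided the subspace keeps away from the lattice.

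\begin{definition}[Separated subspaces]\label{separated}
A subspace $E\subseteq\R^k$ is \emph{$D$-separated} if $\dist(\theta,\Z^k)\ge\gamma\ell(\theta)$ for all $\theta\in E$ with $|\theta|\le D$.
\end{definition}

This property passes to subspaces of $E$.

\begin{lemma}[Small ball probability]\label{sbp}
Let $E\subseteq\R^k$ be $D$-separated, of dimension $h$. Let $U$ be a random matrix with $k$ rows, and let $z$ be a unit vector. Then, for $s\ge\alpha/(3D)$,
\[
 \E\exp\Big(-\frac{|P_EUz|^2}{2s^2}\Big)\le (s/\kappa)^h+2^{h+1}e^{-2\nu N}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the difference of two independent copies of $\xi$. Then $\E\zeta^2=2$ and $\E\zeta^4\le4\mu$. The events $|\zeta|<1$ and $|\zeta|>L$ contribute at most $1$ and $4\mu/L^2<1/2$ to $\E\zeta^2$. Hence
\[
 \P(1\le|\zeta|\le L)\ge\frac1{2L^2}.
\]
We have $|\E e^{it\xi}|^2=\E\cos(t\zeta)$. We combine this with $y\le e^{-(1-y^2)/2}$ and $1-\cos2\pi y\ge8\dist(y,\Z)^2$. For a random vector $X\in\R^k$ and $\theta\in E$ with $|\theta|\le D/L$, separation then gives
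\[
 |\E e^{i\pr\theta X}|\le\exp\Big(-4\,\E\dist\Big(\frac{\zeta\theta}{2\pi},\Z^k\Big)^2\Big)
 \le\exp\Big(-\frac{\gamma^2\ell(\theta)^2}{2\pi^2L^2}\Big)\le e^{-\kappa^2\ell(\theta)^2}.
\]
The columns of $U$ are independent and $\ell(z_j\theta)\ge|z_j|\ell(\theta)$. So, for the same $\theta$,
\[
 |\E e^{i\pr\theta{Uz}}|\le e^{-\kappa^2\ell(\theta)^2}\le e^{-\kappa^2|\theta|^2}+e^{-\kappa^2\alpha^2}.
\]
If $g$ is an independent standard Gaussian vector in $E$, it follows that
\[
 \E e^{-|P_EUz|^2/2s^2}=\E e^{i\pr{g/s}{Uz}}
 \le\E e^{-\kappa^2|g|^2/s^2}+e^{-\kappa^2\alpha^2}+\P\Big(|g|>\frac{\alpha}{3L}\Big).
\]
The first term is $(1+2\kappa^2/s^2)^{-h/2}\le(s/\kappa)^h$. Since $\E e^{|g|^2/4}=2^{h/2}$, the last is at most $2^{h/2}e^{-\kappa^2\alpha^2}$. It remains to note that $\kappa^2\alpha^2=2\nu N$.
\end{proof}

\section{Integer vectors and the structure of kernels}\label{s:structure}

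We now show that a vector which a random matrix nearly annihilates must be far from the lattice.

\begin{theorem}[Structure of almost null vectors]\label{structure}
Let $M$ be an $r\times k$ random matrix with $N-3d\le r\le N$ and $k\le N$. With probability at least $1-2e^{-\tau N}$, every $\theta\in\R^k$ with $|\theta|\le R$ satisfies
\begin{equation}\label{implication}
 |M\theta|\le\tfrac a2\sqrt N\,\ell(\theta)\quad\Longrightarrow\quad
 \dist(\theta,\Z^k)\ge\gamma\ell(\theta).
\end{equation}
In particular, on this event $\ker M$ is $R$-separated.
\end{theorem}

Call $p\in\Z^k$ \emph{bad} if $|Mp|<a\sqrt N\,\ell(p)$. Note that $0$ is not bad. The next lemma reduces the theorem to excluding bad vectors, and it will also help to exclude them.

\begin{lemma}[Rounding]\label{rounding}
Suppose that $\|M\|\le K\sqrt N$ and that no bad vector has length at most $2D$. Then \eqref{implication} holds whenever $|\theta|\le D$.
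\end{lemma}

\begin{proof}
Let $p$ be an integer point nearest to $\theta$. Then $|\theta-p|\le|\theta|$, so $|p|\le2D$ and $p$ is not bad. Since $\ell$ is $1$-Lipschitz, the hypothesis of \eqref{implication} gives
\[
 a\ell(\theta)-a|\theta-p|\le a\ell(p)\le\frac{|Mp|}{\sqrt N}\le\frac a2\ell(\theta)+K|\theta-p|.
\]
As $a\le K$, this yields $|\theta-p|\ge a\ell(\theta)/(4K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Call a nonzero $p\in\Z^k$ \emph{admissible} if either $|p|<2\alpha$ or the line $\R p$ is $(|p|/3)$-separated. This property does not involve $M$.

\emph{Step 1: if $\|M\|\le K\sqrt N$, a shortest bad vector $p$ is admissible.}
We may assume that $|p|\ge2\alpha$. For $|\lambda|\le1/3$,
\[
 |M(\lambda p)|\le a\sqrt N\,|\lambda|\alpha\le\tfrac a2\sqrt N\min(|\lambda p|,\alpha).
\]
No bad vector has length at most $2|p|/3$. So Lemma~\ref{rounding} with $D=|p|/3$ shows that $\R p$ is $(|p|/3)$-separated.

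\emph{Step 2: a fixed admissible vector.}
Let $p$ be admissible, with $|p|=u\sqrt N\le2R$. For a random vector $X$, put
\[
 q=\E\exp\Big(-\frac{\pr Xp^2}{2\ell(p)^2}\Big).
\]
The rows of $M$ are independent and $a^2=\tau$, so Markov's inequality gives
\begin{equation}\label{one vector}
 \P(p\text{ is bad})\le e^{\tau N/2}q^{N-3d}.
\end{equation}
We claim that
\[
 q\le1-8\tau\qquad\text{and}\qquad uq\le2a\tau .
\]
The first bound is Lemma~\ref{basic}(b), because $\ell(p)\le|p|$. The second is trivial if $|p|<2\alpha$, since then $u<2\eta\le2a\tau$. Otherwise apply Lemma~\ref{sbp} to the line $\R p$, with the single column $X$, $D=|p|/3$ and $s=\alpha/|p|=\eta/u$. As $u\le2e^{\nu N}$ and $N\ge N_0$, we get
\[
 uq\le\eta/\kappa+4ue^{-2\nu N}\le a\tau+8e^{-\nu N}\le2a\tau .
\]
Together the two bounds give
\begin{equation}\label{gain}
 (1+2u/a)\,q\le1-4\tau\le e^{-4\tau}.
\end{equation}

\emph{Step 3: the union bound.}
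Fix $u\le2/t_0$, so that $1+2u/a\le5/(at_0)$. By Lemma~\ref{basic}(c), \eqref{one vector} and \eqref{gain}, the probability that some admissible vector of length $u\sqrt N$ is bad is at most
\[
 e^{3\tau N/2}\,e^{-4\tau(N-3d)}\,(1+2u/a)^{3d}\le C^de^{3\nu N-5\tau N/2}.
\]
Since $|p|^2$ is an integer, at most $4R^2\le4Ne^{2\nu N}$ values of $u$ occur. Also $5\nu\le\tau/2$. Thus the total is at most $4NC^de^{-2\tau N}$, which is at most $e^{-\tau N}$ by \eqref{range}.

By Step 1 and Lemma~\ref{basic}(a), outside an event of probability $e^{-\tau N}+e^{-N}$ we have $\|M\|\le K\sqrt N$ and no bad vector has length at most $2R$. Now apply Lemma~\ref{rounding} with $D=R$.
\end{proof}

\section{Reduction to a uniform distance bound}\label{s:reduction}

Let $J\subseteq\{1,\dots,n\}$ have $2d$ elements. Let $U$ and $V$ be the $N\times d$ matrices formed by the first $d$ and the last $d$ columns of $A$ with indices in $J$. Let $F\subseteq\R^N$ be the orthogonal complement of the other $n-2d$ columns. Define
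\[
 \Delta_J=\inf\big\{|P_F(Uy+Vz)|:\ y,z\in\R^d,\ |y|\ge1,\ |z|\ge1\big\}.
\]
The law of $\Delta_J$ does not depend on $J$.

\begin{lemma}[From singular values to distances]\label{reduction}
For $0<t\le1$,
\[
 \P\Big(s_n(A)\le\frac{\gamma t}2\cdot\frac d{\sqrt N}\Big)\le C^d\,\P(\Delta_J\le t\sqrt d)+2e^{-\tau N}.
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion of Theorem~\ref{structure} holds for $M=A$, and that a unit vector $x$ satisfies $|Ax|\le\gamma td/(2\sqrt N)$. Then $|Ax|\le\frac a2\sqrt N$, so \eqref{implication} applies to $\theta=\alpha x$. It gives
\[
 \sum_{j=1}^n\min(\alpha^2x_j^2,1)\ge\dist(\alpha x,\Z^n)^2\ge\gamma^2\alpha^2 .
\]
Let $\sigma=\{j:|x_j|\ge\gamma/(2\sqrt N)\}$. The indices outside $\sigma$ contribute at most $\gamma^2\alpha^2/4$ to the sum. Hence $\#\sigma\ge\delta N$, where $\delta=\gamma^2\eta^2/2$. By \eqref{range}, $\#\sigma\ge2d$.

If $J\subseteq\sigma$, then $P_FAx=P_F(Ux'+Vx'')$, where $x'$ and $x''$ are the two halves of the restriction of $x$ to $J$. Both have length at least $\gamma\sqrt d/(2\sqrt N)$. Dividing by this number, we find that $\Delta_J\le t\sqrt d$. So the proportion of sets $J$ with $\Delta_J\le t\sqrt d$ is at least
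\[
 \binom{\#\sigma}{2d}\Big/\binom n{2d}\ge(\delta/e)^{2d}.
\]
The expectation of this proportion is $\P(\Delta_J\le t\sqrt d)$, and Markov's inequality finishes the proof.
\end{proof}

\section{The uniform distance bound}\label{s:uniform}

\begin{theorem}[Uniform distance]\label{uniform}
For $t_0\le t\le1$,
\[
 \P(\Delta_J\le t\sqrt d)\le(Ct)^d+2e^{-\tau N}.
\]
\end{theorem}

We will detect a small singular value by a Gaussian average. For a linear map $W$ from $\R^d$ to a Euclidean space and a standard Gaussian vector $g\in\R^d$, set
\[
 Z(W)=\E_g\Big[e^{-|Wg|^2/2t^2}\,\one_{\{|g|\ge\sqrt d\}}\Big].
\]

\begin{lemma}[Gaussian average]\label{average}
If $s_d(W)\le t\le1$, then
\[
 Z(W)\ge e^{-5d}\,t^{d-1}\prod_{j=1}^d\big(1+|We_j|^2\big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $g$ in a basis of right singular vectors, so that $|Wg|^2=\sum s_j^2g_j^2$, and keep only the event $|g_d|\ge\sqrt d$. This gives
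\[
 Z(W)\ge\E\big[e^{-g_d^2/2}\one_{\{|g_d|\ge\sqrt d\}}\big]\prod_{j<d}(1+s_j^2/t^2)^{-1/2}.
\]
The expectation is at least $\sqrt{2/\pi}\,e^{-(\sqrt d+1)^2}\ge e^{-5d}$. Since $t\le1$, the product is at least $t^{d-1}\det(I+W^TW)^{-1/2}$. By Hadamard's inequality, this determinant is at most the product of the diagonal entries $1+|We_j|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
The space $F$ is the kernel of an $(N-3d+1)\times N$ random matrix independent of $U$ and $V$. By Theorem~\ref{structure}, it is $R$-separated with probability at least $1-2e^{-\tau N}$. Condition on such an $F$. Passing to a subspace of $F$ can only decrease $\Delta_J$, so we may assume that $\dim F=3d-1$.

Define the weight
\[
 w(U)=\prod_{j=1}^d\Big(1+\frac{|P_FUe_j|^2}d\Big)^{1/2}.
\]
The columns are independent and $\E|P_FUe_j|^2=3d-1$, so $\E w(U)=\E w(V)\le2^d$. Exchanging $U$ and $V$ does not change $\Delta_J$. Therefore
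\[
 \P(\Delta_J\le t\sqrt d)\le2\,\P(\mathcal E),\qquad
 \mathcal E=\big\{\Delta_J\le t\sqrt d,\ w(U)\le w(V)\big\}.
\]

Now condition on $V$ as well. Choose a subspace $E\subseteq F$ of dimension $2d-1$ orthogonal to the columns of $V$, and put $W=P_EU/\sqrt d$. We have $|P_F(Uy+Vz)|\ge\sqrt d\,|Wy|$ for all $y,z$. So on $\mathcal E$ we have $s_d(W)\le t$, and Lemma~\ref{average} gives
\[
 Z(W)\ge\frac{e^{-5d}t^{d-1}}{w(U)}\ge\frac{e^{-5d}t^{d-1}}{w(V)} .
\]
On the other hand, if $|g|\ge\sqrt d$, then $|Wg|\ge|P_EUz|$ with $z=g/|g|$. The space $E$ is $R$-separated and $t\ge t_0\ge\alpha/(3R)$. Hence Lemma~\ref{sbp}, applied for each fixed $g$ with $s=t$, yields
\[
 \E_UZ(W)\le(t/\kappa)^{2d-1}+(2t_0)^{2d}\le(Ct)^{2d-1}.
\]
By Markov's inequality, $\P(\mathcal E\mid V)\le(Ct)^d\,w(V)$. Taking the expectation over $V$ proves the theorem.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
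Since $\sqrt N-\sqrt{n-1}\le d/\sqrt N$, it suffices to bound
\[
 f(\e)=\P\big(s_n(A)\le\e d/\sqrt N\big).
\]

\emph{Almost square matrices.} Assume \eqref{range}, and put $t=2\e/\gamma$. If $t_0\le t\le1$, then Lemma~\ref{reduction} and Theorem~\ref{uniform} give $f(\e)\le(C\e)^d+C^de^{-\tau N}$. The same bound is trivial for $t>1$ once $C\ge2/\gamma$. For $t<t_0$, monotonicity and $t_0^d=e^{-\nu N}$ give $f(\e)\le C^de^{-\nu N}$. As $c_0$ is small, we conclude that
\begin{equation}\label{almost square}
 f(\e)\le(C_1\e)^d+e^{-\nu N/2}\qquad\text{for all }\e>0 .
\end{equation}

\emph{Tall matrices.} Let $N\ge N_0$ and $d>c_0N$. Put $d_0=\lfloor c_0N\rfloor\ge c_0N/2$, and append independent random columns to $A$ until it has $N-d_0+1$ columns. This cannot increase the smallest singular value. If $\e\le\e_0:=c_0/(2eC_1)$, then $\e d\le d_0/(eC_1)$. So \eqref{almost square} for the enlarged matrix gives
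\[
 f(\e)\le e^{-d_0}+e^{-\nu N/2}\le e^{-cN}.
\]
For $\e>\e_0$, the bound \eqref{eq:main} is trivial once $C\ge1/\e_0$. This proves the theorem for $N\ge N_0$, with polynomial constants.

\emph{Bounded dimensions.} Let $N<N_0$, and let $A_0$ consist of the first $n$ rows of $A$. Then $\E(\det A_0)^2=n!\ge1$ and $|\det A_0|\le s_n(A)\|A\|^{n-1}$. By the Cauchy--Schwarz inequality, for every $\rho>0$,
\[
 1\le\rho^2\,\E\|A\|^{2n-2}+\P(s_n(A)>\rho)^{1/2}\big(\E\|A\|^{4n}\big)^{1/2}.
\]
Both moments are bounded in terms of $B$. Hence $\P(s_n(A)>\rho)\ge\rho$ for some $\rho=\rho(B)>0$. For $\e\le\rho/\sqrt{N_0}$ we obtain $f(\e)\le1-\rho\le e^{-\rho N/N_0}$. For larger $\e$, the bound \eqref{eq:main} is trivial once $C\ge\sqrt{N_0}/\rho$.
\end{proof}

\end{document}
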